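\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of subpolynomial bounds on bipartite Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsang and Yip extended a theorem of Bugeaud and Dujella on bipartite Diophantine tuples to an arbitrary shift $n$. We give a short, self-contained proof of their theorem, which uses no sieve, no character sums, and no quoted result on Thue equations. It also lowers their bounds from fixed powers of $|n|$ to $|n|^{\ep}$. The same argument simplifies and strengthens their theorem conditional on the ABC conjecture.
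\end{abstract}

\maketitle

\section{Introduction}

A \emph{Diophantine tuple} is a set of positive integers in which the product of any two distinct elements is one less than a square. The book of Dujella \cite{D24} surveys these sets and their many relatives. This paper concerns a bipartite version for higher powers.

Let $k\geq 3$ and $n\neq 0$ be integers, and write $\N$ for the positive integers. In the terminology of Yip \cite{Y25}, two sets $A,B\subseteq\N$ with $|A|,|B|\geq 2$ form a \emph{bipartite Diophantine tuple with property $BD_k(n)$} if every number $ab+n$ with $a\in A$ and $b\in B$ is a $k$-th power. We allow $k$-th powers of arbitrary integers.

For $n=1$, Bugeaud and Dujella \cite{BD03} bounded $|B|$ by an absolute constant when $A$ lies below $B$, assuming $|A|\geq 3$ if $k=3$. Tsang and Yip obtained the following extension to all $n$.

\begin{thm}[{\cite[Theorem 1.2]{TY}}]\label{thm:TY}
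Let $\ell=2$ if $k\geq 4$, and $\ell=3$ if $k=3$. Suppose that the positive integers $a_1<\cdots<a_\ell\leq b_1<\cdots<b_m$ make every $a_ib_j+n$ a $k$-th power. Then, for each $\ep>0$,
\[
m\ll_{k,\ep}|n|^{\frac{\phi(k)}{k(k-3)}+\ep}\quad\text{if }k\geq 4,
\qquad
m\ll_{\ep}|n|^{\frac{34}{27}+\ep}\quad\text{if }k=3.
\]
\end{thm}

Their proof counts the small $b_j$ with Gallagher's larger sieve, Weil's bound for character sums, and the distribution of primes in arithmetic progressions. A gap principle covers the middle range. For the large $b_j$ they apply \cite[Proposition 4.1]{Y25}, which is deduced, in four cases according to $k$, from a theorem of Evertse on Thue inequalities \cite[Theorem 2.1]{E83}. Our aim is a simpler proof, given from first principles. It yields a stronger statement.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:TY}, we have $m\ll_{k,\ep}|n|^{\ep}$ for each $\ep>0$.
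\end{thm}

Tsang and Yip \cite[Theorem 1.4]{TY} also showed that the ABC conjecture can replace the ordering hypothesis. They bounded $|B|$ by a fixed power of $|n|$ when $|A|=2$ and $k\geq 6$, when $|A|=3$ and $k\in\{4,5\}$, and when $|A|=5$ and $k=3$. Our second result contains all of these bounds.

\begin{thm}\label{thm:ABC}
Suppose that the ABC conjecture holds. Let $\ell=2$ if $k\geq 5$, $\ell=3$ if $k=4$, and $\ell=5$ if $k=3$. If $(A,B)$ has property $BD_k(n)$ and $|A|\geq\ell$, then $|B|\ll_{k,\ep}|n|^{\ep}$ for each $\ep>0$.
\end{thm}

Two observations shorten the proof of Theorem~\ref{thm:TY}. The first is that the gap principle can do the work of the sieve. Each $b_j$ gives a solution of one equation $cx^k-ay^k=h$, and if any $b_j$ is small, then $|h|$ is at most a fixed power of $2|n|$. The solutions fall into few classes modulo $h$, and within a class the gap principle needs no size condition. The second is that a crude anti-gap principle is enough for the large $b_j$, and this follows from the mean value theorem for divided differences.

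The tools themselves are classical. The gap principle refines \cite[Lemma 3.6]{Y25}, which goes back to Gyarmati \cite{G01}. Sorting the solutions of a Thue equation into congruence classes is an old device, used by Evertse \cite{E82} and by Bombieri and Schmidt \cite{BS87}. Corollary~\ref{cor:box} below is an easy, weak form of their results, and one could also reach the bound $|n|^\ep$ by quoting \cite{E82} together with \cite[Proposition 4.1]{Y25}. The anti-gap principle is an instance of the hypergeometric method of Thue and Siegel \cite{S37}, which also underlies \cite{E83}. The device of choosing between two pairs of $a_i$ when $k=3$ is taken from the proof of \cite[Proposition 4.1]{Y25}.

\medskip

\textbf{Notation.} The integers $k\geq 3$ and $n\neq 0$ keep their meaning throughout. Constants implied by $\ll$ and $O$ depend only on the subscripts. We write $\phi$ for Euler's function, and $\tau(h)$ and $\omega(h)$ for the numbers of positive divisors and of prime divisors of $h$. We use the divisor bound $\tau(h)\ll_\ep |h|^\ep$.

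\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the gap principle and two consequences, and Section~\ref{sec:antigap} contains the anti-gap principle. Theorems~\ref{thm:main} and~\ref{thm:ABC} are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The associated Thue equation}
For distinct $a,c\in\N$, let $S(a,c)$ be the set of $b\in\N$ such that
\[
ab+n=x^k,\qquad cb+n=y^k
\]
for some integers $x,y$. Distinct elements of $S(a,c)$ give distinct solutions of
\begin{equation}\label{eq:thue}
cx^k-ay^k=h,
\end{equation}
where $h=n(c-a)$. If $b\geq 2|n|$, we take $x$ and $y$ positive, and we have
\begin{equation}\label{eq:size}
ab/2\leq x^k\leq 2ab,\qquad cb/2\leq y^k\leq 2cb.
\end{equation}
The solution attached to a second element $b'$ is written $(x',y')$.

\subsection{A gap principle and two consequences}
Gap principles usually use only that the determinant $\Delta$ below is at least $1$. We keep it in the statement.

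\begin{lem}\label{lem:gap}
Let $a,c,h$ be any nonzero integers, and let $(x,y),(x',y')\in\N^2$ be solutions of~\eqref{eq:thue} with $y<y'$. Then $\Delta=|xy'-x'y|$ is nonzero, and
\[
|h|\,y'>|c|\,\Delta\, x^{k-1}.
\]
\end{lem}

\begin{proof}
Eliminating $a$ gives
\[
c\big((xy')^k-(x'y)^k\big)=h(y'^k-y^k)\neq 0.
\]
In absolute value, the left side is at least $|c|\Delta(xy')^{k-1}$ and the right side is less than $|h|y'^k$.
\end{proof}

The first consequence replaces the sieve. It comes from arranging that $h$ divides $\Delta$.

\begin{cor}\label{cor:box}
Let $a,c,h$ be any nonzero integers, let $N\geq|h|$, and let $\ep>0$. Then~\eqref{eq:thue} has $O_{k,\ep}(N^\ep)$ integer solutions with $|x|,|y|\leq N$.
\end{cor}

\begin{proof}
At most four solutions have $xy=0$. Signs can be absorbed into $a$ and $c$, so it suffices to count positive solutions.

We first remove common factors. Fix $u=\gcd(x,h)$ and $v=\gcd(y,h)$, in one of at most $\tau(h)^2$ ways. This fixes
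\[
d=\gcd(cu^k,h)=\gcd(cx^k,h)=\gcd(ay^k,h)=\gcd(av^k,h),
\]
where the middle equality follows from~\eqref{eq:thue} and the outer two are checked prime by prime. Put $x=uX$ and $y=vY$. Dividing~\eqref{eq:thue} by $d$, we obtain
\[
c_0X^k-a_0Y^k=h_0,\qquad \gcd(a_0c_0XY,h_0)=1,
\]
with the fixed nonzero integers $c_0=cu^k/d$, $a_0=av^k/d$ and $h_0=h/d$. By symmetry, it suffices to count the solutions with $X\geq Y$.

The class of $X/Y$ is a $k$-th root of $a_0/c_0$ in $(\Z/h_0\Z)^*$. This group is a product of at most $\omega(h)+1$ cyclic groups, so there are at most $k^{\omega(h)+1}\leq k\tau(h)^k$ such roots. If two solutions with $Y<Y'$ give the same root, then $h_0\mid XY'-X'Y$, and Lemma~\ref{lem:gap} yields
\[
Y'>X^{k-1}\geq Y^2.
\]
In particular $Y'\geq 2Y$. As $Y$ determines $X$, each root accounts for at most $1+\log_2N$ solutions. The total is therefore $\ll_k\tau(h)^{k+2}\log(2N)\ll_{k,\ep}N^\ep$.
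\end{proof}

The second consequence uses only $\Delta\geq 1$.

\begin{cor}\label{cor:growth}
Let $a<c$ be positive integers, and let $T\geq(2|n|)^{4k}$ satisfy
\begin{equation}\label{eq:pair}
c\leq a^{k-1}T^{k-5/2}.
\end{equation}
If $b,b'\in S(a,c)$ and $T\leq b<b'$, then $b'>b^{5/4}$.
\end{cor}

\begin{proof}
Here $|h|<c|n|$, so Lemma~\ref{lem:gap} gives $|n|y'>x^{k-1}$. Taking $k$-th powers and using~\eqref{eq:size}, we get $2cb'|n|^k>(ab/2)^{k-1}$. Hence
\[
b'>\frac{(ab)^{k-1}}{c\,(2|n|)^k}\geq\frac{b^{k-1}}{T^{k-5/2}\,T^{1/4}}\geq b^{5/4}.\qedhere
\]
\end{proof}

\section{An anti-gap principle for higher powers}\label{sec:antigap}

We now show that two large elements of $S(a,c)$ cannot be too far apart. For squares, a statement of the same shape with three multipliers is \cite[Proposition 3.1]{TY}.

\begin{prop}\label{prop:antigap}
Let $a,c\in\N$ be distinct. If $b,b'\in S(a,c)$ and $(8k^2ac|n|)^6\leq b<b'$, then $b'<b^{15}$.
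\end{prop}

We need good rational approximations to the $k$-th root of a rational number near $1$. The next lemma takes them from the usual Pad\'e approximants. The divided difference in its proof is a real form of Mahler's contour integral for the remainder \cite{M31}; see also \cite[Theorem 4]{BMO}.

\begin{lem}\label{lem:pade}
Let $q,r\in\N$, and let $0<t<1$ with $qt\in\Z$. There is a rational number $\rho$ with denominator at most $(4k^2q)^r$ such that $|\rho-t^{1/k}|\leq|\log t|^{2r+1}$.
\end{lem}

\begin{proof}
Put $\nu=1/k$, and define
\[
F_{\pm}(z)=\sum_{j=0}^r\binom{r\pm\nu}{j}\binom{r\mp\nu}{r-j}z^j,\qquad \rho=\frac{F_+(t)}{F_-(t)}.
\]
The coefficients are positive, so Vandermonde's identity gives
\begin{equation}\label{eq:F}
1\leq F_-(0)\leq F_-(t)\leq F_-(1)=\binom{2r}{r}\leq 4^r.
\end{equation}

We first bound the denominator. For $u\in\Z$, the number
\[
k^{2j}\binom{u/k}{j}=\frac{k^j\,u(u-k)\cdots(u-(j-1)k)}{j!}
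\]
is an integer. Indeed, let $p^e$ be a prime power dividing $j!$. If $p\mid k$, then $p^e\mid k^j$, since $e\leq j$. Otherwise $u\equiv ku'\pmod{p^e}$ for some $u'\in\N$, and the numerator is congruent to $k^{2j}j!\binom{u'}{j}\equiv 0\pmod{p^e}$. Thus both numbers $(k^2q)^rF_\pm(t)$ are integers, and by~\eqref{eq:F} the denominator of $\rho$ is at most $(4k^2q)^r$.

To bound the error, let $\Omega$ consist of the $2r+2$ points $j$ and $j+\nu$ with $0\leq j\leq r$, and let $W(z)=\prod_{s\in\Omega}(z-s)$. The mean value theorem for divided differences, a consequence of Rolle's theorem, states that for a smooth real function $f$,
\begin{equation}\label{eq:mvt}
\sum_{s\in\Omega}\frac{f(s)}{W'(s)}=\frac{f^{(2r+1)}(\xi)}{(2r+1)!}\qquad\text{for some }\xi\in[0,r+\nu].
\end{equation}
Let $K=\prod_{i=-r}^{r}(i-\nu)$, so that $|K|=\nu\prod_{i=1}^r(i^2-\nu^2)\leq(2r+1)!$. For $0\leq j\leq r$ we have
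\[
W'(j)=(-1)^{r-j}j!\,(r-j)!\prod_{i=j-r}^{j}(i-\nu),
\qquad\text{so}\qquad
\frac{K}{W'(j)}=(-1)^r\binom{r+\nu}{j}\binom{r-\nu}{r-j}.
\]
Replacing $\nu$ by $-\nu$ in these expressions turns $W'(j)$ into $W'(j+\nu)$, and $K$ into $-K$. Hence~\eqref{eq:mvt}, applied to $f(s)=t^s$, gives
\[
|F_+(t)-t^\nu F_-(t)|=\bigg|K\sum_{s\in\Omega}\frac{t^s}{W'(s)}\bigg|=\frac{|K|\,t^\xi}{(2r+1)!}\,|\log t|^{2r+1}\leq|\log t|^{2r+1}.
\]
Dividing by $F_-(t)\geq 1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:antigap}]
Interchanging $a$ and $c$ if necessary, we may assume that $n(c-a)>0$, so that $0<n/a-n/c<|n|$. Put
\[
t=\frac{ay^k}{cx^k}=\frac{b+n/c}{b+n/a},\qquad
t'=\frac{ay'^k}{cx'^k}=\frac{b'+n/c}{b'+n/a},\qquad
\eta=\frac{2|n|}{b}<1.
\]
Then $0<t<t'<1$, and the mean value theorem gives $|\log t|\leq\eta$ and $|\log t'|\leq\eta b/b'$. The rational number
\[
w=\frac{x'y}{xy'}=\Big(\frac{t}{t'}\Big)^{1/k}<1
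\]
is very close to $t^{1/k}$: the difference $\delta=w-t^{1/k}=w(1-t'^{1/k})$ satisfies
\begin{equation}\label{eq:delta}
0<\delta<1-t'\leq|\log t'|\leq \eta b/b'<\eta.
\end{equation}

Choose $r\geq 1$ with $\eta^{2r+1}<\delta\leq\eta^{2r-1}$, and let $\rho$ be given by Lemma~\ref{lem:pade} with $q=cx^k$. Then $|\rho-t^{1/k}|<\delta$. So $\rho$ is strictly closer to $t^{1/k}$ than $w$ is, and therefore
\[
0<|\rho-w|<2\delta.
\]
The hypothesis implies $b\geq(8k^2ac)^5(2|n|)^6$, so $4k^2q\leq 8k^2acb\leq\eta^{-6/5}$. Thus the denominator of $\rho$ is at most $\eta^{-6r/5}\leq(\eta\delta)^{-3/5}$. Since $\rho$ and $w$ are distinct rationals, $|\rho-w|\geq(\eta\delta)^{3/5}/(xy')$. Using~\eqref{eq:delta}, and then~\eqref{eq:size} with $k\geq 3$, we conclude that
\[
1<2xy'\,\eta^{-3/5}\delta^{2/5}<2xy'\,\eta^{-1/5}(b/b')^{2/5}\leq 2\,(4acbb')^{1/3}\,b^{1/5}\,(b/b')^{2/5}.
\]
Taking fifteenth powers gives $b'<(32ac)^5b^{14}\leq b^{15}$.
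\end{proof}

\section{Bounds on the size of bipartite Diophantine tuples}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $T=\max\{b_1,(2|n|)^{4k}\}$, so that $a_\ell\leq T$. If $k\geq 4$, take $(a,c)=(a_1,a_2)$. If $k=3$, one of the ratios $a_2/a_1$ and $a_3/a_2$ is at most $T^{1/2}$, and we take $(a,c)$ to be the corresponding pair. In both cases $a<c\leq T$, inequality~\eqref{eq:pair} holds, and every $b_j$ lies in $S(a,c)$.

We first count the $b_j<T$. There are none unless $T=(2|n|)^{4k}$. In that case they give distinct solutions of~\eqref{eq:thue} with $|x|,|y|,|h|\leq T^3$. By Corollary~\ref{cor:box}, applied with $\ep/(12k)$ in place of $\ep$, their number is $O_{k,\ep}(|n|^\ep)$.

It remains to show that at most $26$ of the $b_j$ are at least $T$. Suppose that $b_j\geq T$ and $j+26\leq m$. Since $(5/4)^{13}>18$ and $8k^2|n|\leq T$, Corollary~\ref{cor:growth} gives
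\[
b_{j+13}>T^{18}\geq(8k^2ac|n|)^6\qquad\text{and}\qquad b_{j+26}>b_{j+13}^{18}.
\]
This contradicts Proposition~\ref{prop:antigap}. Theorem~\ref{thm:main} follows, and with it Theorem~\ref{thm:TY}. \qed

\subsection{Bounds under the ABC conjecture: proof of Theorem~\ref{thm:ABC}}
We use the conjecture in the following form.

\begin{conj}[ABC conjecture]\label{conj:ABC}
Let $0<\kappa<1$. If $\alpha,\beta,\gamma$ are coprime nonzero integers with $\alpha+\beta=\gamma$, then $|\alpha|^{1-\kappa}\ll_\kappa\prod_{p\mid\alpha\beta\gamma}p$, where $p$ runs over primes.
\end{conj}

The next lemma takes the place of Section~\ref{sec:antigap}. Its proof is that of \cite[Lemma 4.3]{TY}, except that we cancel the factor $a$, which improves the exponent of $c$.

\begin{lem}\label{lem:ABC}
Suppose that Conjecture~\ref{conj:ABC} holds, and let $L=\frac{k+2}{k-2}+\frac1{12}$. There is a constant $C_k$ such that $b\leq C_k|n|^4c^L$ for all positive integers $a<c$ and all $b\in S(a,c)$.
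\end{lem}

\begin{proof}
We may assume that $b\geq 2|n|$. Divide~\eqref{eq:thue} by $d=\gcd(cx^k,ay^k)$ and apply the conjecture. This gives $(cx^k/d)^{1-\kappa}\ll_\kappa acxy|h|/d$. By~\eqref{eq:size},
\[
(abc)^{1-\kappa}\ll_\kappa ac\cdot(bc)^{2/k}\cdot c|n|,
\qquad\text{and so}\qquad
b^{1-2/k-\kappa}\ll_\kappa|n|\,c^{1+2/k+2\kappa}.
\]
As $\kappa\to0$, the resulting exponents of $|n|$ and $c$ in the bound for $b$ tend to $\frac{k}{k-2}<4$ and $\frac{k+2}{k-2}<L$. A sufficiently small $\kappa$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ABC}]
Let $a_1<\cdots<a_\ell$ be elements of $A$, and let $b_1<b_2$ be the two smallest elements of $B$. Put
\[
T_0=\max\{(2|n|)^{4k},(C_k|n|^4)^{12}\},\qquad T=\max\{b_2,T_0\}.
\]
Since $a_\ell\in S(b_1,b_2)$, Lemma~\ref{lem:ABC} gives $a_\ell\leq T^{L+1/12}$. Thus $a_\ell\leq T^{5/2}$ if $k\geq 5$, and $a_\ell\leq T^6$ in all cases.

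Some pair $(a,c)=(a_i,a_{i+1})$ satisfies~\eqref{eq:pair}. Otherwise $a_{i+1}>a_i^{k-1}T^{k-5/2}$ for every $i<\ell$. Starting from $a_1\geq1$, this gives $a_2>T^{5/2}$ if $k\geq 5$, $a_3>T^6$ if $k=4$, and $a_5>T^{15/2}$ if $k=3$, each of which is a contradiction.

Fix such a pair. As $B\subseteq S(a,c)$, Lemma~\ref{lem:ABC} shows that every element of $B$ is at most $T^{1/12+6L}\leq T^{31}$. Since $(5/4)^{16}>31$, Corollary~\ref{cor:growth} leaves at most $16$ elements of $B$ that are at least $T$. At most one element of $B$ is less than $T$, unless $T=T_0$. In that case Corollary~\ref{cor:box} with $N=T_0^8$ bounds the number of such elements by $O_{k,\ep}(|n|^\ep)$.
\end{proof}

\end{document}
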